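\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\DeclareMathOperator{\iocp}{iocp}
\DeclareMathOperator{\slk}{sl}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Independent sets in graphs with few anticomplete odd cycles in time $2^{n^{o(1)}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The induced odd cycle packing number of a graph is the largest number of disjoint odd cycles with no edges between them. We show that if this number is at most $k$, then a maximum independent set of an $n$-vertex graph can be found in deterministic time $\exp\bigl(k\cdot 2^{O(\sqrt{\log n})}\bigr)$. The best previous bound, even for $k=1$, was $2^{\tilde O(n^{2/3})}$. As a corollary, the problem is not NP-hard for any fixed $k$, unless every problem in NP can be solved in time $2^{n^{o(1)}}$. For $k=1$ we obtain quasi-polynomial time. Along the way, we give a condition on odd cycles under which a fractional independent set can be rounded almost without loss.
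\end{abstract}

\section{Introduction}
All graphs in this paper are finite and simple, and $\log$ is the natural logarithm. We write $\alpha(G)$ for the independence number of $G$, and $N(A)$ for the set of vertices that have a neighbour in $A$. Two cycles \emph{touch} if some edge of $G$ has one end in each; in particular, cycles with a common vertex touch. Cycles that do not touch are \emph{anticomplete}. The \emph{induced odd cycle packing number} $\iocp(G)$ is the largest number of pairwise anticomplete odd cycles in $G$.

The problem \textsc{maximum independent set} is NP-hard in general and easy on bipartite graphs, so it is natural to ask how many odd cycles an algorithm can tolerate. Polynomial-time algorithms are known for graphs without two disjoint odd cycles \cite{AWZ} and, through the graph minor structure theory, for graphs with a bounded number of disjoint odd cycles \cite{FJWY}. Quasi-polynomial time suffices if we bound the number of pairwise anticomplete cycles of either parity \cite{Ok}, or of pairwise anticomplete models of a planar minor \cite{CRT}.

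Graphs of bounded $\iocp$ generalise both the graphs with few disjoint odd cycles and those with few anticomplete cycles. They include all bipartite graphs and all complete graphs, and they first arose in geometry \cite{Bonamy}. Bonamy et al.\ \cite{Bonamy} gave an exact algorithm with running time $2^{\tilde O(n^{2/3})}$ which, as observed in \cite{DP}, needs only that $\iocp(G)\le1$. Dvo\v{r}\'ak and Pek\'arek \cite{DP} gave a quasi-polynomial-time approximation scheme for every fixed bound on $\iocp$. It has remained open whether computing $\alpha(G)$ exactly is NP-hard when $\iocp(G)$ is bounded. We show that it is not, unless NP has algorithms of running time $2^{n^{o(1)}}$.

Let $P(G)$ be the set of $x\in[0,1]^{V(G)}$ with $x_a+x_b\le1$ for every edge $ab$. Our algorithms rest on the following property of this polytope, which holds in all graphs.

\begin{lemma}\label{lem:round}
Let $G$ have at most $n$ vertices, let $\kappa>0$ and let $x\in P(G)$. Suppose that every odd cycle $C$ satisfies
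\[
\prod_{v\in V(C)}x_v\le e^{-\kappa}\prod_{v\in V(C)}(1-x_v).
\]
Then there is a random independent set that contains each vertex $v$ with probability at least $x_v-ne^{-\kappa/4}$.
\end{lemma}

The branching idea comes from the algorithm of Groenland, Okrasa, Rz\k{a}\.zewski, Scott, Seymour and Spirkl \cite{GORSSS} for colouring $P_t$-free graphs (see also \cite{Bacso,Brause}). They branch on a vertex of large degree, and all outcomes but one reduce the weight of the instance substantially. We branch on the alternate vertices of a path, whose ``degree'' is measured against a fractional packing of odd cycles. Again all outcomes but one make substantial progress. The exceptional outcome gives us linear inequalities, which take the place of the path-decomposition in \cite{GORSSS}. Measuring degree against a family of subgraphs is an idea from \cite{GL,PPR}, applied to induced packings of small graphs in \cite{NR}. Measuring progress by the gap to the linear relaxation is familiar from parameterised algorithms \cite{LNRRS}.

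Our main result, proved in Section \ref{sec:alg}, is as follows.

\begin{theorem}\label{thm:main}
Given $k\ge1$ and an $n$-vertex graph $G$ with $\iocp(G)\le k$, a maximum independent set of $G$ can be found deterministically in time $\exp\bigl(k\cdot2^{O(\sqrt{\log n})}\bigr)$. The implied constant is absolute.
\end{theorem}

\begin{corollary}\label{cor}
The following hold for \textsc{maximum independent set}.
\begin{itemize}
\item For each fixed $k$, it can be solved in time $2^{n^{o(1)}}$ on graphs with $\iocp(G)\le k$. So if it is NP-hard on these graphs, then every problem in NP can be solved in time $2^{n^{o(1)}}$.
\item For each fixed $0<c<1$, it can be solved in time $2^{n^{c+o(1)}}$ on graphs with $\iocp(G)\le n^c$.
\end{itemize}
\end{corollary}

Every graph has $\iocp(G)\le n/3$, so an exponent of $k^{c}n^{o(1)}$ with $c<1$ would give a $2^{n^{c+o(1)}}$-time algorithm for all graphs. The dependence on $n$ is another matter: we do not obtain polynomial time for any $k$. In Section \ref{sec:ext} we reach quasi-polynomial time for $k=1$.

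\begin{proposition}\label{prop:one}
If $G$ has $n$ vertices and $\iocp(G)\le1$, then a maximum independent set of $G$ can be found deterministically in time $n^{O(\log^3n)}$.
\end{proposition}

\section{Rounding and fractional packings of odd cycles}
\label{sec:pack}
We begin with Lemma \ref{lem:round}. The proof uses exponential clocks, in the manner of \cite{BNS,MPX}, on the bipartite double cover.

\begin{proof}[Proof of Lemma \ref{lem:round}]
Vertices with $x_v=0$ can be discarded. After that, vertices with $x_v=1$ are isolated and can always be chosen. So we may assume that $0<x_v<1$ for all $v$. Put $q_v=(1-x_v)/x_v$, and give each edge $uv$ the length
\begin{equation}\label{eq:length}
\ell(uv)=\log(q_uq_v).
\end{equation}
This is nonnegative because $x_u+x_v\le1$. By hypothesis, every odd cycle has length at least $2\kappa$.

Let $B$ have vertices $v^+,v^-$ for each $v\in V(G)$, and edges $u^+v^-,u^-v^+$ of length $\ell(uv)$ for each $uv\in E(G)$. Write $d$ for distance in $B$, which may be infinite. A path from $v^+$ to $v^-$ projects to an odd closed walk, which contains an odd cycle. Hence $d(v^+,v^-)\ge2\kappa$.

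For $a\in V(B)$, define a probability distribution on $V(B)$ by $\pi_a(p)=e^{-d(a,p)/4}/Z_a$. The normalising factor $Z_a$ is at least $1$, because of the term $p=a$. If $ab$ is an edge of length $\ell$, then the numerators for $a$ and $b$ differ by a factor of at most $e^{\ell/4}$, and so do the denominators. Thus $\pi_a(p)\le e^{\ell/2}\pi_b(p)$ for all $p$.

Take independent exponential random variables $E_p$ of mean $1$, for $p\in V(B)$, and set
\[
T_a=\max_p\frac{\pi_a(p)}{E_p},\qquad S=\{v:T_{v^+}>q_vT_{v^-}\}.
\]
For an edge $uv$ of $G$ we have $T_{u^+}\le e^{\ell(uv)/2}T_{v^-}$ and $T_{v^+}\le e^{\ell(uv)/2}T_{u^-}$. Therefore $T_{u^+}T_{v^+}\le q_uq_vT_{u^-}T_{v^-}$, so $u$ and $v$ are not both in $S$. This shows that $S$ is independent.

Fix $v$, and let $f=x_v\pi_{v^+}$, $g=(1-x_v)\pi_{v^-}$ and $r=\max(f,g)$. The ratio $r(p)/E_p$ is maximised at a given $p$ with probability $r(p)/\sum_{p'}r(p')\ge r(p)$. If the maximiser has $f(p)>g(p)$, then $v\in S$. Hence
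\[
\Pr[v\in S]\ge\sum_{p:f(p)>g(p)}f(p)\ge x_v-\sum_p\sqrt{f(p)g(p)}\ge x_v-2n\cdot\tfrac12e^{-d(v^+,v^-)/8},
\]
and this is at least $x_v-ne^{-\kappa/4}$.
\end{proof}

From now on $G$ has vertex set $V$ of size $n\ge4$, and we write $P=P(G)$ and $\kappa=16\lceil\log_2n\rceil$. Thus $ne^{-\kappa/4}\le n^{-3}$. For $x\in\mathbb R^V$ and $A\subseteq V$, let $x(A)=\sum_{v\in A}x_v$, and let $\one_A$ be the incidence vector of $A$. A \emph{weighting} is a rational vector $w\in[0,1]^V$. We let $\alpha(w)$ be the maximum of $w(S)$ over independent sets $S$, and $\alpha^*(w)$ the maximum of $w\cdot x$ over $x\in P$. The \emph{slack} of a subgraph $F$ at $x\in P$ is
\[
\slk_F(x)=\sum_{ab\in E(F)}(1-x_a-x_b).
\]
All terms of this sum are nonnegative. If $C$ is an odd cycle and $v\in V(C)$, then $C-v$ has a perfect matching, and so
\begin{equation}\label{eq:odd}
\slk_C(x)=|V(C)|-2x(V(C))\ge1-2x_v.
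\end{equation}

We need two standard facts. First, the vertices of $P$ have coordinates in $\{0,\frac12,1\}$ \cite{NT}. The second is the ellipsoid method \cite[Chapter 6]{GLS}. Suppose that a polyhedron $Q\subseteq\mathbb R^m$ is defined by inequalities of encoding length at most $b$, and that an oracle returns one of them that is violated by any given point outside $Q$. Then, with a number of steps and oracle calls polynomial in $m$ and $b$, we can find a point of $Q$ or show that $Q$ is empty. If a linear function has a finite minimum on $Q$, we can also find a basic optimal dual solution in oracle-polynomial time.

The next lemma is an approximate min-max theorem for odd cycles, of the kind familiar from multicuts \cite{GVY}.

\begin{lemma}\label{lem:pack}
Given a weighting $w$, we can compute in polynomial time a set $\cC$ of at most $n$ odd cycles, and numbers $y_C>0$ for $C\in\cC$ with sum $\nu$, such that
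\begin{enumerate}
\item[(a)] $\sum_{C\ni v}y_C\le w_v$ for every vertex $v$;
\item[(b)] $\sum_{C}y_C\slk_C(x)\le2(\alpha^*(w)-w\cdot x)$ for every $x\in P$;
\item[(c)] the number $\beta(w)=\alpha^*(w)-\kappa\nu/4-n^{-2}$ is at most $\alpha(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Find a vertex $x^*$ of $P$ maximising $w\cdot x$. Let $I=\{v:x^*_v=1\}$ and $H=\{v:x^*_v=\frac12\}$. Then $I$ is independent and has no neighbours in $H$. Let $Z$ be the cone of vectors $z$ supported on $H$ with $z_a+z_b\ge0$ for all edges $ab$ of $G[H]$. If $z\in Z$, then $x^*-\eta z\in P$ for small $\eta>0$, so $w\cdot z\ge0$.

Minimise $w\cdot z$ over the $z\in Z$ that satisfy $z(V(C))\ge1$ for every odd cycle $C$ of $G[H]$. This program is feasible and bounded. We can separate over its constraints by finding a shortest odd cycle for the nonnegative edge lengths $z_a+z_b$. Let $\nu$ be the optimal value. A basic optimal dual solution expresses the restriction of $w$ to $H$ as
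\begin{equation}\label{eq:dual}
\sum_{ab\in E(G[H])}c_{ab}\one_{\{a,b\}}+\sum_{C\in\cC}y_C\one_{V(C)},
\end{equation}
where $c\ge0$, $y>0$, $|\cC|\le n$ and $\sum_Cy_C=\nu$. This gives (a).

For (b), let $x\in P$, and let $x'$ be equal to $\frac12$ on $H$ and to $x$ elsewhere. Then $(x^*+x')/2\in P$, so $w\cdot x'\le\alpha^*(w)$. By \eqref{eq:dual},
\[
\alpha^*(w)-w\cdot x\ge\sum_{v\in H}w_v(\tfrac12-x_v)\ge\tfrac12\sum_Cy_C\slk_C(x).
\]

For (c), let $z$ be optimal and put $x_v=1/(1+e^{\kappa z_v})$ for $v\in H$. Since $(1-x_v)/x_v=e^{\kappa z_v}$, this vector satisfies the hypotheses of Lemma \ref{lem:round} in $G[H]$. Adding $I$ to the random independent set gives
\[
\alpha(w)\ge w(I)+\sum_{v\in H}w_vx_v-n^{-2}=\alpha^*(w)-\sum_{v\in H}w_v\psi(z_v)-n^{-2},
\]
where $\psi(a)=\frac12\tanh(\kappa a/2)$. The function $a\mapsto\kappa a/4-\psi(a)$ is odd and nondecreasing, so applying it to each coordinate maps $Z$ into $Z$. Hence $\sum_{v\in H}w_v\psi(z_v)\le(\kappa/4)\,w\cdot z=\kappa\nu/4$.
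\end{proof}

We call $(\cC,y)$ \emph{the packing} of $w$, and $y_C$ the \emph{mass} of $C$. To \emph{charge} a cycle $C\in\cC$ is to subtract from $w$ a nonnegative vector supported on $V(C)$ whose coordinates sum to $y_C$.

\begin{lemma}\label{lem:charge}
Let $w$ be a weighting, with packing $(\cC,y)$ of total mass $\nu$.
\begin{enumerate}
\item[(a)] Charging distinct cycles of total mass $m$ gives a weighting $w'$ with $\alpha^*(w')\le\alpha^*(w)-m/2$.
\item[(b)] If $t\ge\alpha(w)$ and $\alpha^*(w)-t\ge1/(2n)$, then $\nu\ge2(\alpha^*(w)-t)/\kappa$.
\item[(c)] Every independent set $S$ satisfies $\beta(w)\ge w(S)-\frac\kappa2(\alpha^*(w)-w(S))-n^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:pack}(a) we have $w'\ge0$. For $x\in P$, Lemma \ref{lem:pack}(b) and \eqref{eq:odd} give
\[
w'\cdot x\le\alpha^*(w)-\sum_{C\text{ charged}}y_C\Bigl(\tfrac12\slk_C(x)+\min_{v\in V(C)}x_v\Bigr)\le\alpha^*(w)-m/2,
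\]
which proves (a). Part (b) follows from Lemma \ref{lem:pack}(c), since $n^{-2}\le1/(4n)$. Finally, $\slk_C(\one_S)\ge1$ for every odd cycle $C$, so Lemma \ref{lem:pack}(b) gives $\nu\le2(\alpha^*(w)-w(S))$. This implies (c).
\end{proof}

\section{Algorithm and time analysis}
\label{sec:alg}
In this section $\iocp(G)\le k\le n$, and $t\ge0$ is an integer known to be at least $\alpha(G)$. In particular $\alpha(w)\le t$ for every weighting $w$. We want to decide whether $G$ has an independent set $S$ of size $t$. The plan is to lower the vertex weights until $\alpha^*$ is at most $t+1/n$, while $S$ keeps almost all of its weight. The lower bound $\beta$ then certifies that $\alpha(G)=t$. Our procedures make choices, and the final algorithm tries all sequences of choices.

We use the parameters
\[
s=\bigl\lceil\sqrt{2\log_2n}\,\bigr\rceil,\quad M=2^s,\quad L=128\kappa^2sM,\quad\eps=\frac1{10kL},\quad\delta=\frac{8\kappa s}{L}=\frac1{16\kappa M}.
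\]
Note that $s+3\le\kappa$. Graphs of bounded size can be solved exhaustively, so we assume that $n$ is large.

A \emph{rooted path} is a path $\sigma$ of $G$ with a distinguished vertex $v_\sigma$. Its \emph{side} $A_\sigma$ is the set of its vertices at even distance from $v_\sigma$ along $\sigma$. If $S$ is independent and $A_\sigma\not\subseteq S$, then $x=\one_S$ satisfies
\begin{equation}\label{eq:path}
x_{v_\sigma}\le\slk_\sigma(x).
\end{equation}
Indeed, if $v_\sigma\in S$ and $\sigma$ has no slack, then $S$ contains every second vertex of $\sigma$.

Given a packing of total mass $\nu>0$ and a set $A\subseteq V$, let $h(A)$ be the total mass of the cycles that meet $N(A)$, divided by $\nu$. The function $h$ is monotone and subadditive. We call a rooted path $\sigma$ \emph{heavy} if $h(A_\sigma)\ge\eps$. The following lemma is the only place in this section where we use the bound on $\iocp(G)$.

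\begin{lemma}\label{lem:heavy}
Given a packing $(\cC,y)$ of total mass $\nu>0$, we can find a set $\cC'\subseteq\cC$ of total mass at least $\nu/2$ and, for each $C\in\cC'$, a list of $L$ pairwise edge-disjoint heavy rooted subpaths of $C$. (A one-vertex path may be repeated in a list.)
\end{lemma}
\begin{proof}
Let $\cC'$ consist of the $C\in\cC$ with $h(V(C))\ge1/(2k)$. A maximal family of pairwise anticomplete cycles in $\cC\setminus\cC'$ has at most $k$ members, and every cycle of $\cC\setminus\cC'$ touches one of them. So $\cC\setminus\cC'$ has mass at most $\nu/2$.

Let $C\in\cC'$, so that $h(V(C))\ge5L\eps$. If some vertex $v$ of $C$ has $h(\{v\})\ge\eps$, take this one-vertex path $L$ times. Otherwise, walk around $C$, repeatedly cutting off a shortest subpath whose vertex set has $h\ge2\eps$. Each piece has $h<3\eps$ and the remainder has $h<2\eps$, so there are more than $(5L-2)/3\ge L$ pieces. One of the two colour classes of each piece has $h\ge\eps$, and we choose the root in that class.
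\end{proof}

\medskip
\noindent\textbf{Procedure Branch.} The input is a weighting $w$ and a number $\Gamma\ge M/n$ with $\alpha^*(w)\le t+\Gamma$. Start with $u=w$ and an empty list $\Sigma$. While $\alpha^*(u)>t+\Gamma/(2M)$, compute the packing of $u$, apply Lemma \ref{lem:heavy}, and choose one of the following rounds.
\begin{enumerate}
\item \emph{Heavy round.} Choose a path $\sigma$ from one of the lists. Charge every cycle $C\in\cC$ that meets $N(A_\sigma)$, by subtracting $y_C$ from $u$ at one vertex of $V(C)\cap N(A_\sigma)$.
\item \emph{Light round.} Charge every cycle $C\in\cC'$ as follows. For each of the $L$ paths $\sigma$ in its list, subtract $\lambda_\sigma=y_C/L$ from $u$ at $v_\sigma$, and append $\sigma$ to $\Sigma$.
\end{enumerate}

The charges of a light round may fall on $S$, so we will need to refund some of them. For $0\le\lambda'\le\lambda$, let
\[
w[\lambda']=u+\sum_{\sigma\in\Sigma}(\lambda_\sigma-\lambda'_\sigma)\one_{\{v_\sigma\}},
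\]
where $u$ is the final weighting. Then $0\le w[\lambda']\le w$. Also $\sum_\sigma\lambda_\sigma\le n$, as $u\ge0$.

\begin{lemma}\label{lem:branch}
Branch stops after at most $6\kappa s/\eps$ rounds, each with at most $n^2+1$ options. Whatever choices are made, $|\Sigma|\le4\kappa snL$, we have $\alpha^*(w[\lambda])\le t+\Gamma/(2M)$, and
\begin{equation}\label{eq:robust}
D(x):=\sum_{\sigma\in\Sigma}\lambda_\sigma\slk_\sigma(x)\le\delta\,(t+3\Gamma-w\cdot x)\qquad\text{for all }x\in P.
\end{equation}
Moreover, for every independent set $S$ there is a sequence of choices for which $\one_S$ satisfies \eqref{eq:path} for all $\sigma\in\Sigma$, and
\begin{equation}\label{eq:loss}
w[\lambda'](S)=w(S)-\sum_{\sigma:v_\sigma\in S}\lambda'_\sigma\qquad\text{for all }0\le\lambda'\le\lambda.
\end{equation}
\end{lemma}
\begin{proof}
Call $\alpha^*(u)-t$ the \emph{excess}. At the start of a round it lies between $\Gamma/(2M)\ge1/(2n)$ and $\Gamma$. By Lemma \ref{lem:charge}(b), $\nu$ is at least $2/\kappa$ times the excess; in particular $\nu>0$. A heavy round charges mass at least $\eps\nu$, and a light round charges mass at least $\nu/2$. By Lemma \ref{lem:charge}(a), they multiply the excess by at most $1-\eps/\kappa$ and $1-1/(2\kappa)$ respectively. Since $\log(2M)\le1.4s$, there are at most $2\kappa s/\eps$ heavy rounds and at most $4\kappa s$ light rounds. The bounds on $|\Sigma|$ and on the number of options follow because there are at most $n$ lists, each with at most $n$ distinct paths.

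At the start of any round, the mass charged so far is at most $2\Gamma$, by Lemma \ref{lem:charge}(a). So for all $x\in P$ we have $\alpha^*(u)-u\cdot x\le t+3\Gamma-w\cdot x$. The paths in a list are edge-disjoint, so by Lemma \ref{lem:pack}(b) a light round contributes at most
\[
\frac1L\sum_{C\in\cC'}y_C\slk_C(x)\le\frac2L(t+3\Gamma-w\cdot x)
\]
to $D(x)$. Summing over the light rounds gives \eqref{eq:robust}.

Given $S$, choose a heavy round whenever some listed path $\sigma$ has $A_\sigma\subseteq S$, and use that path. No vertex of $S$ loses weight in such a round, since $N(A_\sigma)\cap S=\emptyset$. Otherwise choose the light round; then $\one_S$ satisfies \eqref{eq:path} for all the paths appended.
\end{proof}

Suppose that $S$ has weight close to $t$. By \eqref{eq:path} and \eqref{eq:robust}, it loses only $O(\delta\Gamma)$ in Branch, but this is still too much for an exact algorithm. The next lemma reduces the loss. Once we have a weighting whose relaxation is accurate to within $g$, a small refund brings the loss down to $g/M$, simultaneously for all the remaining candidates for $S$.

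\begin{lemma}\label{lem:refund}
Let $\Sigma$ and $\lambda$ be produced by Branch on input $(w,\Gamma)$. Let $g\ge M/n$, and let $u\le w$ be any weighting with $\alpha^*(u)\le t+g$. Put
\[
X=\{x\in P:\ u\cdot x\ge t-sg,\text{ and \eqref{eq:path} holds for all }\sigma\in\Sigma\}.
\]
By linear programming we can find $\lambda'$ with $0\le\lambda'\le\lambda$ such that
\[
\sum_\sigma(\lambda_\sigma-\lambda'_\sigma)\le\frac\Gamma{2M}\qquad\text{and}\qquad\sum_\sigma\lambda'_\sigma x_{v_\sigma}\le\frac gM\quad\text{for all }x\in X.
\]
\end{lemma}
\begin{proof}
If $X$ is empty, take $\lambda'=\lambda$. Otherwise, we are minimising the maximum over $X$ of the bilinear form $\sum_\sigma\lambda'_\sigma x_{v_\sigma}$, where $\lambda'$ ranges over a polytope. Dualising the inner maximum turns this into a linear program of polynomial size. By the minimax theorem, it suffices to find a suitable $\lambda'$ for each single $x\in X$.

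Fix $x\in X$. For $0<\theta<\frac12$, define
\[
x^\theta_v=\begin{cases}0&\text{if }x_v\le\theta,\\1&\text{if }x_v\ge1-\theta,\\\frac12&\text{otherwise.}\end{cases}
\]
Then $x^\theta\in P$ and $x=2\int_0^{1/2}x^\theta\,d\theta$. Write $a_\sigma=x_{v_\sigma}$ and $b_\sigma=\min(2a_\sigma,\frac12)$. We claim that
\begin{equation}\label{eq:scale}
\int_0^{b_\sigma}\slk_\sigma(x^\theta)\,d\theta\ge a_\sigma/2\qquad\text{for all }\sigma\in\Sigma.
\end{equation}
By \eqref{eq:path}, the integral over the whole range $(0,\frac12)$ is at least $a_\sigma/2$. So we may assume that $0<a_\sigma<\frac14$. If $\slk_\sigma(x^\theta)>0$ for all $\theta\in[a_\sigma,2a_\sigma]$, then the integrand is at least $\frac12$ on this interval, and \eqref{eq:scale} follows. Otherwise $\slk_\sigma(x^\theta)=0$ for some $\theta$ in the interval. As $x^\theta$ is $0$ at $v_\sigma$, it alternates between $0$ and $1$ along $\sigma$. These values do not change when $\theta$ increases, so the integrand vanishes beyond $b_\sigma$. This proves the claim.

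Let $\phi(\theta)=t+g-u\cdot x^\theta$. Then $\phi\ge0$ and $2\int_0^{1/2}\phi\le(s+1)g$. Since $u\le w$, inequality \eqref{eq:robust} gives $D(x^\theta)\le\delta(3\Gamma+\phi(\theta))$. With $\rho(\theta)=3\Gamma/(3\Gamma+\phi(\theta))$, we therefore have
\begin{equation}\label{eq:split}
\rho(\theta)D(x^\theta)\le3\delta\Gamma\qquad\text{and}\qquad(1-\rho(\theta))D(x^\theta)\le\delta\phi(\theta).
\end{equation}
Put $\tau=n^{-3}$, and let $R$ consist of the $\sigma\in\Sigma$ with
\[
a_\sigma\ge\tau\qquad\text{and}\qquad\int_0^{b_\sigma}\rho(\theta)\slk_\sigma(x^\theta)\,d\theta\ge a_\sigma/4.
\]
Set $\lambda'_\sigma=0$ for $\sigma\in R$, and $\lambda'_\sigma=\lambda_\sigma$ otherwise.

If $\sigma\in R$ and $\theta\le b_\sigma$, then $\theta+\tau\le3a_\sigma$. Hence $\int_0^{1/2}\rho(\theta)\slk_\sigma(x^\theta)/(\theta+\tau)\,d\theta\ge\frac1{12}$ for $\sigma\in R$. By \eqref{eq:split}, and since $\kappa\ge16\log n$,
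\[
\sum_{\sigma\in R}\lambda_\sigma\le12\int_0^{1/2}\frac{3\delta\Gamma}{\theta+\tau}\,d\theta\le108\,\delta\Gamma\log n\le\frac\Gamma{2M}.
\]
If $\sigma\notin R$ and $a_\sigma\ge\tau$, then \eqref{eq:scale} gives $a_\sigma\le4\int_0^{1/2}(1-\rho(\theta))\slk_\sigma(x^\theta)\,d\theta$. Using \eqref{eq:split} again,
\[
\sum_{\sigma\notin R}\lambda_\sigma a_\sigma\le\tau n+4\delta\int_0^{1/2}\phi\le n^{-2}+2\delta(s+1)g\le\frac g{2M}+\frac g{8M}.\qedhere
\]
\end{proof}

We now combine the two steps. Let $g_i=M^i/n$ for $0\le i\le s$, so that $g_0=1/n$ and $g_s\ge n$.

\medskip
\noindent\textbf{Algorithm Reduce$(w,i,j)$.} The input consists of integers $s\ge i\ge j\ge0$ and a weighting $w$ with $\alpha^*(w)\le t+g_i$.
\begin{enumerate}
\item If $i=j$, return $w$.
\item Run Branch on $(w,g_i)$, obtaining $\Sigma$ and $\lambda$. Set $\lambda'=\lambda$.
\item For $m=i-1,i-2,\dots,j$, do the following. Let $u=\text{Reduce}(w[\lambda'],i-1,m)$. If $m>j$, replace $\lambda'$ by the vector given by Lemma \ref{lem:refund} for $\Sigma$, $\lambda$, $u$ and $g=g_m$.
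\item Return the last $u$.
\end{enumerate}
Each $\lambda'$ is computed afresh from $\lambda$, so the refunds do not accumulate.

\begin{proposition}\label{prop:reduce}
Every execution of Reduce$(w,i,j)$ calls Branch at most $2^{i-j}-1$ times, and returns a weighting $u\le w$ with $\alpha^*(u)\le t+g_j$. If $S$ is an independent set with $w(S)\ge t-(s-i)g_j$, then some execution returns a weighting with $u(S)\ge t-sg_j$.
\end{proposition}
\begin{proof}
We use induction on $i$. The case $i=j$ is immediate, so let $i>j$. In each iteration of line 3, the total refund is at most $g_i/(2M)$. By Lemma \ref{lem:branch},
\[
\alpha^*(w[\lambda'])\le t+\frac{g_i}{2M}+\frac{g_i}{2M}=t+g_{i-1},
\]
so the recursive call is legitimate. It returns $u\le w[\lambda']\le w$ with $\alpha^*(u)\le t+g_m$. If $m>j$ then $g_m\ge M/n$, so Lemma \ref{lem:refund} applies. The number of calls to Branch is at most $1+\sum_{d=0}^{i-j-1}(2^d-1)\le2^{i-j}-1$. This proves the first sentence.

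Now let $S$ be given, and in line 2 make the choices that Lemma \ref{lem:branch} provides for $S$. We show that the recursive choices can be made so that, at the start of iteration $m$,
\begin{equation}\label{eq:inv}
\sum_{\sigma:v_\sigma\in S}\lambda'_\sigma\le g_m.
\end{equation}
For $m=i-1$ we have $\lambda'=\lambda$. By \eqref{eq:path} and \eqref{eq:robust}, the sum is then at most $D(\one_S)\le\delta(s+3)g_i\le g_{i-1}$.

Suppose that \eqref{eq:inv} holds for $m$. By \eqref{eq:loss},
\[
w[\lambda'](S)\ge t-(s-i)g_j-g_m\ge t-(s-(i-1))g_m.
\]
By induction, some execution of the recursive call returns $u$ with $u(S)\ge t-sg_m$. If $m=j$, we are done. Otherwise $\one_S$ belongs to the set $X$ of Lemma \ref{lem:refund}, so the new $\lambda'$ satisfies \eqref{eq:inv} with $g_m/M=g_{m-1}$ on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Run all executions of Reduce$(\one_V,s,0)$, which is legitimate as $\alpha^*(\one_V)\le n\le g_s$. Accept $t$ if one of them returns $u$ with $\beta(u)>t-1$.

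If we accept, then $\alpha(G)\ge\alpha(u)\ge\beta(u)>t-1$, so $\alpha(G)=t$. Conversely, let $S$ be an independent set of size $t$. By Proposition \ref{prop:reduce}, some execution returns $u$ with $\alpha^*(u)\le t+1/n$ and $u(S)\ge t-s/n$. As $n$ is large, Lemma \ref{lem:charge}(c) gives
\[
\beta(u)\ge t-\frac sn-\frac{\kappa(s+1)}{2n}-n^{-2}>t-1.
\]
So we can compute $\alpha(G)$ by trying $t=n,n-1,\dots$ until we accept; the assumption $t\ge\alpha(G)$ holds throughout. Deleting vertices does not increase $\iocp$. We can therefore find a maximum independent set by deleting, one at a time, vertices whose removal does not change $\alpha$.

It remains to bound the time. One execution has at most
\[
T=2^s\bigl(6\kappa s/\eps+s\bigr)=O(k\,4^s\kappa^3s^2)=k\cdot2^{O(\sqrt{\log n})}
\]
steps, where a step is a round of Branch or an application of Lemma \ref{lem:refund}. Each step has at most $n^2+1$ options, so there are $n^{O(T)}$ executions. The numbers produced in a step come from basic solutions of linear programs, each determined by $n^{O(1)}$ linear equations in the current data. Hence a step multiplies the encoding length of the data by at most $n^{O(1)}$, and takes time polynomial in that length. The total time is $n^{O(T)}=\exp\bigl(k\cdot2^{O(\sqrt{\log n})}\bigr)$.
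\end{proof}

Corollary \ref{cor} follows at once, since a polynomial-time reduction preserves a bound of the form $2^{n^{o(1)}}$.

\section{Extensions}
\label{sec:ext}
Our results extend to positive integer vertex weights, with $n$ replaced by the total weight. To see this, replace each vertex by as many pairwise nonadjacent copies as its weight. This does not increase $\iocp$, because anticomplete odd cycles of the new graph project to odd closed walks with no edges between them. The reduction does not handle weights written in binary.

The factor $2^s$ in our analysis is the price of redoing the recursion after each refund. When $\iocp(G)\le1$, every odd cycle touches every cycle of the packing, and Lemma \ref{lem:round} lets us dispense with light rounds altogether.

\begin{proof}[Proof of Proposition \ref{prop:one}]
As before, it suffices to decide whether $\alpha(G)=t$, given that $\alpha(G)\le t$. Redefine $\eps=1/(8\kappa)$. Fix a packing of positive mass, so that $h(V(C))=1$ for every odd cycle $C$ of $G$. Let $Q$ be the set of $x\in P$ that satisfy $x(V)\ge t$ and satisfy \eqref{eq:path} for every heavy rooted path.

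We claim that, given a rational $x\in P$ with $x(V)\ge t$, we can in polynomial time either find a heavy rooted path violating \eqref{eq:path}, or conclude that $\alpha(G)=t$. On the subgraph induced by $\{v:0<x_v<1\}$, define edge lengths by \eqref{eq:length}, and find a shortest odd cycle $C$. (Lengths can be compared exactly by multiplying rationals.) Test all rooted subpaths of $C$.

If $C$ does not exist, or has length at least $2\kappa$, then Lemma \ref{lem:round} gives $\alpha(G)\ge t-n^{-2}$, and so $\alpha(G)=t$. To prove the claim, it is thus enough to show that the test finds a violation when $C$ has length less than $2\kappa$. In that case $V(C)$ can be partitioned into at most $4\kappa$ subpaths, each of length less than $\frac12$. These have at most $8\kappa$ colour classes in total, so one of the subpaths can be rooted to give a heavy path $\sigma$.

Put $p_v=x_v$ for $v\in A_\sigma$, and $p_v=1-x_v$ for the other vertices of $\sigma$. For an edge $ab$ of $\sigma$ with $a\in A_\sigma$, we have $p_a\le p_b$ and
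\[
\ell(ab)=\log\frac{p_b(1-p_a)}{p_a(1-p_b)}\ge\log\frac{p_b}{p_a}\ge\frac{p_b-p_a}{p_b}=\frac{1-x_a-x_b}{p_b}.
\]
The first inequality shows that $p_v\le e^{1/2}x_{v_\sigma}$ for all vertices $v$ of $\sigma$. Summing over the edges now gives $\slk_\sigma(x)\le\frac12e^{1/2}x_{v_\sigma}<x_{v_\sigma}$. This proves the claim.

Run the ellipsoid method on $Q$ with this oracle, stopping if it ever concludes that $\alpha(G)=t$. If the method finds a point of $Q$, the claim gives the same conclusion. Otherwise it declares $Q$ empty after seeing $n^{O(1)}$ heavy paths. The same run is valid for the polyhedron defined by just the inequalities it has seen, so that polyhedron is empty too. Consequently, every independent set of size $t$ includes $A_\sigma$ for one of these paths $\sigma$.

Now start with $u=\one_V$. While $\alpha^*(u)>t+1/n$, apply the above to the packing of $u$, which has positive mass by Lemma \ref{lem:charge}(b). Accept if this shows that $\alpha(G)=t$. Otherwise choose one of the paths found and perform a heavy round with it. When the loop ends, accept if $\beta(u)>t-1$.

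Acceptance is always correct. If $S$ is an independent set of size $t$, we can always choose a path with $A_\sigma\subseteq S$. Then $u(S)=t$ throughout, and we accept by Lemma \ref{lem:charge}(c). Each round multiplies $\alpha^*(u)-t$ by at most $1-\eps/\kappa$, so there are $O(\kappa^2\log n)=O(\log^3n)$ rounds, each with $n^{O(1)}$ options. Bounding encoding lengths as in Section \ref{sec:alg}, we obtain the running time $n^{O(\log^3n)}$.
\end{proof}

For $k\ge2$ this argument breaks down, as an odd cycle need not touch any cycle of the packing. We leave the following question open.

\begin{problem}
For fixed $k\ge2$, can \textsc{maximum independent set} be solved in quasi-polynomial, or even polynomial, time on graphs with $\iocp(G)\le k$?
\end{problem}

\end{document}
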